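\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=30truemm]{geometry}

\title[Log abundance without effectivity]{Log abundance of the moduli b-divisors without effectivity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbf M}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
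\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{abstract}
We describe the moduli b-divisor of an lc-trivial fibration whose boundary may have negative coefficients on the generic fibre. On every subvariety of the base it is, after an alteration, the sum of a nef and abundant divisor and an automorphic divisor. The second summand vanishes as soon as the sum is numerically equivalent to an effective divisor. Hence log abundance is equivalent to numerical non-vanishing on the strata. We deduce a necessary and sufficient condition for b-semi-ampleness. We also find the exact values of the index and the coregularity for which log abundance holds unconditionally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
The ground field is $\C$ throughout.\\

{\noindent\textbf{Log abundance for sub-pairs.}}
An lc-trivial fibration $f:(X,B)\to Y$ comes with a canonical bundle formula
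$$
K_X+B\sim_\R f^*(K_Y+B_Y+M_Y),
$$
and the divisors $M_Y$ on the birational models of $Y$ form the moduli b-divisor $\M$. The definition (Definition \ref{defn-lc-trivial}) does not ask $B$ to be effective on the generic fibre. It imposes only a rank one condition, which suffices for $\M$ to be b-nef \cite{Amb04,FG14,Hu20}.

Much more is known when $B$ is effective. F.~Ambro \cite{Amb05} proved that $\M$ is abundant in the klt case, and O.~Fujino and Y.~Gongyo \cite{FG14} did so in the lc case. Z.~Hu \cite[Theorem 1.2]{Hu20} proved that it is log abundant, with real coefficients allowed; see also \cite{FL19}. B.~Bakker, S.~Filipazzi, M.~Mauri and J.~Tsimerman \cite[Theorem 1.5]{BFMT} then proved that it is b-semi-ample, as conjectured in \cite{PS09}; see also \cite{HLS26}. Effectivity enters the proof of abundance through Ambro's infinitesimal Torelli theorem, which fails for sub-pairs. For arbitrary $B$, it is known that $\M\equiv0$ implies $\M\sim_\Q0$ \cite[Theorem 3.5]{Amb05}, \cite[Theorem 1.3]{Flo14}.

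Our main result replaces the effectivity of $B$ in Hu's theorem by a condition that is also necessary. We call a divisor \emph{num-effective} if it is numerically equivalent to an effective $\R$-divisor.

\begin{thm}[=Theorem \ref{thm-log-abundance}]\label{main-abundance}
Let $f:(X,B)\to Y$ be any lc-trivial fibration with real coefficients over a complete variety, and let $Y'$ be a smooth projective model to which $\M$ descends.
\begin{enumerate}
\item For every subvariety $T\subseteq Y'$, the nef divisor $M_{Y'}|_T$ is abundant if and only if it is num-effective.
\item Suppose that $(X,B)$ is sub-lc and that $B_{Y'}$ has simple normal crossing support. Then $\M$ is b-nef and log abundant with respect to the induced generalised sub-pair if and only if $M_{Y'}$ and its restrictions to the strata of $B_{Y'}^{=1}$ are num-effective.
\end{enumerate}
\end{thm}

So the Iitaka dimension of $M_{Y'}|_T$ is either its numerical dimension or $-\infty$.\\

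{\noindent\textbf{The automorphic part.}}
Theorem \ref{main-abundance} follows from a description of $\M$ that holds for all lc-trivial fibrations. An \emph{automorphic divisor of type $D$} is, roughly, the pull-back of a positive homogeneous line bundle on a bounded symmetric domain $D$ by a period map (Definition \ref{defn-automorphic}). It is zero if $D$ is a point.

\begin{thm}[=Theorem \ref{thm-decomposition} with Proposition \ref{prop-moduli-hodge}]\label{main-structure}
With notation as above, suppose that $B$ is a $\Q$-divisor, and let $T\subseteq Y'$ be a subvariety. There are an alteration $\tau:T'\to T$, a contraction $g:T'\to W$, a nef and big $\Q$-divisor $N$ on $W$, and an automorphic divisor $S$ of some type $D$ on $T'$, such that
$$
\tau^*(M_{Y'}|_T)\sim_\Q g^*N+S,\qquad \nu(M_{Y'}|_T)=\dim W+\dim D.
$$
If $D$ is not a point, then on a very general fibre $Z$ of $g$:
\begin{enumerate}
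\item the period map to $D$ is generically submersive, and it has a fibre that is Zariski dense in $Z$;
\item $S|_Z$ is not num-effective;
\item the monodromy group is dense in $\Aut(D)^\circ$.
\end{enumerate}
\end{thm}

Thus every failure of abundance resembles the classical one, the line bundle of weight $(1,0)$ on a Hilbert modular surface. Compare F.~Touzet's work \cite{Tou16} on foliations of codimension one.\\

{\noindent\textbf{B-semi-ampleness.}}
The semi-ampleness criterion of \cite{BFMT} for Hodge bundles has two hypotheses, integrability and torsion combinatorial monodromy. Examples there show that either can fail for an abstract variation of Hodge structure. Theorem \ref{main-abundance} turns the first hypothesis into numerical non-vanishing.

\begin{thm}[=Theorem \ref{thm-semi-ample}]\label{main-semi-ample}
With notation as above, suppose that $B$ is a $\Q$-divisor. Then $\M$ is b-semi-ample if and only if both of the following hold:
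\begin{enumerate}
\item $M_{Y'}$ is num-effective on every subvariety of $Y'$;
\item its pull-back to a connected projective nodal curve is torsion whenever it is numerically trivial.
\end{enumerate}
\end{thm}

{\noindent\textbf{The unconditional range.}}
Let $(F,B_F)$ be the geometric generic fibre. Its \emph{index} is the least $r\ge1$ with $r(K_F+B_F)\sim0$. Its \emph{coregularity} $c$ is the least dimension of a stratum of the coefficient one part of the boundary on a log resolution, with $c=\dim F$ in the sub-klt case. These two numbers decide whether effectivity can simply be dropped.

\begin{thm}[=Theorem \ref{thm-range}]\label{main-range}
Fix integers $0\le c\le d$ and $r\ge1$. Consider lc-trivial fibrations with rational coefficients over complete varieties, of relative dimension $d$, coregularity $c$ and index $r$.
\begin{enumerate}
\item Suppose that $c=0$, or $c=1$ and $r\in\{1,2,3,4,6\}$, or $c=2$ and $r\in\{1,2\}$. Then $\M$ is b-semi-ample for every such fibration. In particular it is abundant on every subvariety.
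\item In all other cases there is such a fibration, from a sub-lc pair onto a smooth projective threefold $Y$ to which $\M$ descends, for which $M_Y$ is not num-effective.
\end{enumerate}
\end{thm}

Example \ref{exa-big} shows that $\M$ can be b-nef and big without being log abundant. So the conditions on the strata in Theorem \ref{main-abundance}(2) are needed.

The new content of these theorems concerns boundaries that are not effective on the generic fibre. We do not address the conjecture of \cite{PS09} that, for effective boundaries, a bounded multiple of $\M$ is b-free.\\

{\noindent\textbf{Sketch of proof of Theorem \ref{main-structure}.}}
The moduli divisor is the smallest Hodge subbundle $\lambda$ of a complex variation of Hodge structure. The kernel of its curvature is a foliation, and the fibres $Z$ of $g$ are the Zariski closures of the very general leaves. Let $H$ be the algebraic monodromy group on $Z$, and let $v$ span a fibre of $\lambda$. The codimension of a leaf in $Z$ is at most the dimension of the projective orbit $H[v]$. The Ax--Schanuel inequality forces equality, and Griffiths transversality then makes the orbit Hermitian symmetric.

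A section of a power of $\lambda$ must be parallel along the leaves. If one exists, the same inequality applies to the affine orbit $Hv$. Unless $H[v]$ is a point, this orbit has one more dimension, which is impossible.

The Ax--Schanuel theorem for variations of Hodge structure is due to Bakker and Tsimerman \cite{BT19}. We use the form for principal bundles due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The idea of perturbing a semi-positive metric by a section, to see that the section is parallel in the null directions, goes back at least to N.~Mok \cite{Mok87}.\\

{\noindent\textbf{Contents of the paper.}}
Section \ref{sec2} fixes notation and states the results from Hodge theory that we use. Sections \ref{subsec-null} and \ref{subsec-decomposition} prove Theorem \ref{main-structure}. Section \ref{subsec-abundance} proves Theorems \ref{main-abundance} and \ref{main-semi-ample}, and Section \ref{subsec-range} proves Theorem \ref{main-range}. Appendix \ref{app} contains a proof of the Ax--Schanuel inequality in the form we need.

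\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}
For b-divisors, sub-pairs and generalised sub-pairs we follow \cite[Section 2]{Hu20}.

\noindent\textbf{Conventions.}
Subvarieties are closed and irreducible. An \emph{alteration} is a generically finite surjective morphism from a smooth projective variety. We write $\PP(U)$ for the space of lines in a vector space $U$. For a divisor on a singular projective variety, the numerical dimension $\nu$, abundance and num-effectivity refer to its pull-back to a resolution. A num-effective $\Q$-divisor is numerically equivalent to an effective $\Q$-divisor, because numerical equivalence is defined by rational linear equations.

\noindent\textbf{Nef and abundant divisors.}
We use three facts from \cite[Section 2.3]{Hu20}. A nef $\R$-divisor is abundant exactly when, on a birational model, it is $\R$-linearly equivalent to the pull-back of a nef and big divisor by a surjective morphism. Being nef and abundant, and being semi-ample, can both be tested after pull-back by a surjective morphism of normal projective varieties. A positive combination of nef and abundant divisors is nef and abundant.

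The following lemma is standard.

\begin{lem}\label{lem-descent}
Let $g:Y\to W$ be a contraction of normal projective varieties. Let $L$ be a nef $\Q$-Cartier divisor that is $\Q$-linearly trivial on a very general fibre. After replacing $Y$ and $W$ by smooth birational models, $L\sim_\Q g^*N$ with $N$ nef.
\end{lem}
\begin{proof}
By semicontinuity, $L$ is $\Q$-linearly equivalent to a vertical divisor. Make $g$ equidimensional with $W$ smooth. Subtracting the largest possible pull-back over each prime divisor of $W$ gives $L\sim_\Q g^*N+E$, with $E\ge0$ very exceptional. As $E$ is nef over $W$, it is zero by \cite[Lemma 3.3]{Bir12}. Finally resolve $Y$.
\end{proof}

\noindent\textbf{Lc-trivial fibrations.}
Let $\mathbf A^*(X,B)$ be the discrepancy b-divisor with its components of coefficient at most $-1$ removed.

\begin{defn}\label{defn-lc-trivial}
An \emph{lc-trivial fibration} is a contraction $f:X\to Y$ of normal varieties together with a sub-pair $(X,B)$ such that:
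\begin{enumerate}
\item $(X,B)$ is sub-lc over the generic point of $Y$;
\item $\rank f_*\OO_X(\lceil\mathbf A^*(X,B)\rceil)=1$;
\item $K_X+B$ is $\R$-linearly equivalent to a pull-back from $Y$.
\end{enumerate}
\end{defn}

By \cite[Theorem 1.1 and Section 3.1]{Hu20}, there is a convex combination $B=\sum\alpha_iB_i$ of $\Q$-divisors such that each $(X,B_i)\to Y$ is lc-trivial and the moduli b-divisors satisfy
\begin{equation}\label{eq-convex}
\M\sim_\R\sum\alpha_i\M_i.
\end{equation}

\subsection{Hodge line bundles}

\begin{defn}
A \emph{Hodge datum} on a smooth projective variety $Y$ consists of:
\begin{itemize}
\item a simple normal crossing divisor $\Sigma$, with complement $Y^\circ$;
\item a polarisable integral variation of Hodge structure $\V$ on $Y^\circ$ with unipotent local monodromy;
\item a direct summand $V$ of the complex variation $\V_\C$ whose smallest non-zero Hodge subbundle has rank one.
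\end{itemize}
We denote the datum by $V$. Its \emph{Hodge line bundle} $\lambda$ is the canonical extension of that subbundle to $Y$.
\end{defn}

Let $V_0$ be the fibre at a base point, and let $v\in V_0$ span $\lambda$ there. Parallel transport of $\lambda$ defines the \emph{period map} $\Phi$ from the universal cover of $Y^\circ$ to $\PP(V_0)$. Its differential is an algebraic map of vector bundles on $Y^\circ$. The kernel of $d\Phi$, on the open set where its rank is maximal, is the \emph{null foliation}. Its leaves are locally the fibres of $\Phi$.

Let $H\subseteq\GL(V_0)$ be the identity component of the Zariski closure of the monodromy group. We use the following known results.

\begin{enumerate}
\item[(H1)] Hodge line bundles are multiplicative under tensor products. They commute with pull-back by morphisms of log smooth projective pairs \cite{Sch73}.

\item[(H2)] The group $H$ is semisimple. Every summand of $\V_\C$ is a direct sum of complex variations with irreducible local systems. On an irreducible local system the Hodge filtration is unique up to a shift. A variation with finite monodromy has constant period map. See \cite[4.2.9]{Del71}, \cite[Section 7]{Sch73} and \cite[1.12--1.13]{Del87}.

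\item[(H3)] There is a real form of $H$ whose identity component $G$ contains a subgroup of finite index of the monodromy group. The Hodge filtration moves in one $G$-orbit. At each point the Hodge decomposition $\bigoplus V^p$ induces a grading $\h=\bigoplus\h^k$ of the Lie algebra of $H$, with $\h^kV^p\subseteq V^{p+k}$. Multiplication by $(-1)^k$ on $\h^k$ is a Cartan involution for $G$. The stabiliser of the filtration in $H$ is the parabolic subgroup with Lie algebra $\h^{\ge0}$. See \cite{And92} and \cite[Chapters II--III]{GGK12}.

\item[(H4)] The curvature $\Theta$ of the Hodge metric on $\lambda|_{Y^\circ}$ is semi-positive, with kernel $\ker d\Phi$ \cite{Gri70}. The bundle $\lambda$ is nef, and the metric extends to a singular metric with plurisubharmonic weights on $Y$ \cite{FF19}. Integrals of powers of $\Theta$ compute the intersection numbers of $\lambda$ \cite[Section 5]{CKS86}, \cite[Section 5]{Kol87}. Hence $\nu(\lambda)$ is the generic rank of $d\Phi$.

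\item[(H5)] The restriction of $\lambda$ to a component of $\Sigma$ is again a Hodge line bundle. Its datum is the graded piece of the monodromy weight filtration of the limit variation that carries $\lambda$. See \cite{CKS86}, \cite[Section 5]{FF14} and \cite{BFMT}.
\end{enumerate}

The references for (H4) treat real variations. One reduces to that case by shifting the bidegrees of $V$ and adding the conjugate variation. Note that, by (H3), the image of $\Phi$ lies in $G[v]\subseteq H[v]$, and $v$ is a highest weight vector.

We call a datum \emph{reduced} if $V$ is irreducible, $H$ is of adjoint type, and the monodromy group lies in $G$.

\begin{lem}\label{lem-reduced}
After an alteration, some positive power of $\lambda$ is the Hodge line bundle of a reduced datum.
\end{lem}
\begin{proof}
After a finite \'etale cover of $Y^\circ$, the monodromy group lies in $G$. By (H2) we may replace $V$ by an irreducible summand containing $\lambda$. The centre of $H$ then has some finite order $k$ and acts by scalars, so it acts trivially on $V^{\otimes k}$. Take an irreducible summand of $V^{\otimes k}$ containing $\lambda^k$.
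\end{proof}

\begin{defn}\label{defn-automorphic}
Let $D$ be a bounded symmetric domain, possibly a point. An \emph{automorphic divisor of type $D$} is a positive rational multiple of the Hodge line bundle of a reduced datum with $G[v]=D$ and $G=\Aut(D)^\circ$.

A $\Q$-Cartier divisor on a projective variety is \emph{of Hodge type} if its pull-back to some alteration is $\Q$-linearly equivalent to a positive rational multiple of a Hodge line bundle.
\end{defn}

\begin{lem}\label{lem-hodge-type}
Positive rational combinations of divisors of Hodge type are of Hodge type. So are their restrictions to subvarieties.
\end{lem}
\begin{proof}
For the first assertion, take tensor products on a common alteration. For the second, let $Y$ be an alteration carrying the datum. Choose a subvariety $T'\subseteq Y$ that maps generically finitely onto the given subvariety. If $T'\not\subseteq\Sigma$, resolve it and use (H1). Otherwise use (H5) to replace $Y$ by a component of $\Sigma$ containing $T'$, and repeat.
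\end{proof}

\subsection{The moduli divisor as a Hodge line bundle}\label{subsec-moduli}
Let $f:(X,B)\to Y$ be an lc-trivial fibration with rational coefficients over a complete variety. Let $d$ be its relative dimension, $r$ its index and $c$ its coregularity.

A general fibre $F$ carries a rational $r$-canonical form with divisor $-rB_F$. On a connected $\mu_r$-cover this form has an $r$-th root $\omega$, on which $\mu_r$ acts by a faithful character $\chi$. Let $\widetilde F$ be an equivariant projective resolution of the cover on which $\ddiv\omega$ has simple normal crossing support. The polar divisor $\Delta$ of $\omega$ is reduced, and
\begin{equation}\label{eq-rank}
H^0\bigl(F,\OO_F(\lceil\mathbf A^*(F,B_F)\rceil)\bigr)\cdot\omega
=H^0(\widetilde F,K_{\widetilde F}+\Delta)_\chi.
\end{equation}
So the rank condition says that $\omega$ spans the $\chi$-part of the $d$-th step of the Hodge filtration of $H^d(\widetilde F\setminus\Delta)$.

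After an alteration of $Y$, these cohomology groups form an admissible variation of mixed Hodge structure with unipotent local monodromy. The pull-back of $\M$ is then $\Q$-linearly equivalent to the canonical extension of the line spanned by $\omega$. This is the description from which b-nefness is proved; see \cite[Section 5]{Amb04}, \cite[Sections 8.3--8.4]{Kol07} and \cite[Theorem 3.6]{FG14}.

The form $\omega$ has non-zero residue on every stratum of $\Delta$, and the smallest strata have dimension $c$. Hence its line maps isomorphically to a line in the graded piece of weight $2d-c$. By admissibility the same holds for the canonical extensions. Up to a Tate twist, this piece is a subquotient of the $c$-th cohomology of the $c$-dimensional strata. Together with Lemma \ref{lem-hodge-type}, this gives the following statement.

\begin{prop}\label{prop-moduli-hodge}
After an alteration of $Y$, the b-divisor $\M$ is represented by the Hodge line bundle of a datum $V\subseteq\V_\C$ with these properties:
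\begin{enumerate}
\item $\V$ has Hodge types $(p,q)$ with $p,q\ge0$ and $p+q=c$;
\item $\mu_r$ acts on $\V_\C$ through faithful characters;
\item $V$ is the $\chi$-eigenspace, and $\lambda$ extends $V^{c,0}$.
\end{enumerate}
In particular, on a projective model to which $\M$ descends, its restriction to every subvariety is of Hodge type.
\end{prop}

\section{Hodge line bundles and moduli b-divisors}\label{sec3}

\subsection{The null foliation}\label{subsec-null}

\begin{lem}\label{lem-parallel}
Let $V$ be a Hodge datum on $Z$. Let $P$ be a numerically trivial line bundle on $Z$, with its flat unitary connection. For $m\ge1$, every $s\in H^0(Z,\lambda^m\otimes P)$ is parallel along the null foliation, as a section of the flat bundle $V^{\otimes m}\otimes P$.
\end{lem}
\begin{proof}
Assume $s\ne0$, and put $n=\dim Z$ and $\nu=\nu(\lambda)$. Choose a local frame of $\lambda$ and a flat unitary frame of $P$. Let $w$ be the weight of the Hodge metric, and let $\sigma$ be the function representing $s$. By (H4), the functions
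$$
\log\bigl(e^{mw}+|\sigma|^2\bigr)
$$
are plurisubharmonic. They are the weights of a singular metric on $\lambda^m$ over all of $Z$. Let $\Theta'\ge0$ be its curvature current.

On $Z^\circ\setminus\{s=0\}$ put $u=\log\|s\|^2$. Then $dd^cu=-m\Theta$, and
\begin{equation}\label{eq-curvature}
\Theta'=dd^c\log(1+e^{-u})=\frac{m}{1+e^u}\,\Theta+\frac{e^u}{(1+e^u)^2}\,du\wedge d^cu.
\end{equation}
Suppose that, at a point where $\Theta$ has rank $\nu$, the form $\partial u$ does not vanish on $\ker\Theta$. By \eqref{eq-curvature}, $\Theta'$ has rank $\nu+1$ near that point. Let $\alpha$ be a K\"ahler form in the class of an ample divisor $A$. By \cite[Theorem 1.2]{Bou02}, the volume of a divisor is at least the integral of the top power of the absolutely continuous part of any positive current in its class. So there is $C>0$ such that, for all rational $\varepsilon>0$,
$$
(m\lambda+\varepsilon A)^n\ge\int_Z(\Theta'_{\mathrm{ac}}+\varepsilon\alpha)^n\ge C\varepsilon^{n-\nu-1}.
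$$
The left side is $O(\varepsilon^{n-\nu})$, a contradiction.

Hence $\partial u$ vanishes on the null foliation. Now $\partial u=\nabla s/s$ for the Chern connection $\nabla$ of $\lambda^m\otimes P$. In the directions of $\ker d\Phi$, this connection agrees with the flat connection of $V^{\otimes m}\otimes P$. The lemma follows.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop-dense}
Let $V$ be a reduced datum on $Z$ with $H\ne1$. Suppose that the null foliation has a Zariski dense leaf $L$. Then:
\begin{enumerate}
\item $D=G[v]$ is a bounded symmetric domain of positive dimension, $G=\Aut(D)^\circ$, and $\Phi$ is generically submersive to $D$;
\item $\lambda$ is not num-effective;
\item the monodromy group is dense in $G$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the base point $z_0$ on $L$. Every non-empty open piece of $L$ is Zariski dense in $Z$. By the definition of the null foliation,
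\begin{equation}\label{eq-upper}
\dim Z-\dim L=\rank d\Phi\le\dim H[v].
\end{equation}
As $V_0$ is a faithful irreducible representation, its highest weight is non-zero on every simple factor of $H$.

\noindent\textbf{Step 1. The period map is submersive.}
Let $\mathcal P\to Z^\circ$ be the algebraic principal $H$-bundle of frames of $V$, as in Appendix \ref{app}. Consider the algebraic subset
$$
Q=\{(z,e)\in\mathcal P\mid e(v)\in\lambda_z\}.
$$
Its non-empty fibres over $Z^\circ$ are cosets of the stabiliser of $[v]$. Since $\Phi$ is constant on a small piece of $L$ through $z_0$, the horizontal lift of that piece lies in $Q$. Theorem \ref{thm-as} gives
$$
\dim L+\dim H\le\dim Q\le\dim Z+\dim H-\dim H[v].
$$
So equality holds in \eqref{eq-upper}.

\noindent\textbf{Step 2. The orbit is Hermitian symmetric.}
Let $v\in V_0^p$. By Step 1 and Griffiths transversality, the whole tangent space $\h v/\C v$ lies in the image of $V_0^{p-1}$. Thus $\h^{-k}v=0$ for $k\ge2$.

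In each simple factor of $\h$, a non-zero dominant weight pairs positively with the coroot of the highest root. So the lowest root vector does not annihilate $v$, and it must have degree $-1$. Hence
$$
\h=\h^{-1}\oplus\h^0\oplus\h^1,
$$
and this grading is non-trivial on each simple factor. In each factor $\h^{\ge0}$ is a maximal parabolic subalgebra, so $\h^{\ge0}$ is the full stabiliser of $[v]$. By (H3), $\h^0$ is the complexified Lie algebra of a maximal compact subgroup of $G$. Therefore $D=G[v]$ is a bounded symmetric domain with compact dual $H[v]$. As $G$ is adjoint and has no compact factor, $G=\Aut(D)^\circ$. This proves (1).

\noindent\textbf{Step 3. There are no sections.}
Suppose that $\lambda$ is num-effective. Then there is a non-zero section $s$ as in Lemma \ref{lem-parallel}. Put $V'=V^{\otimes m}\otimes P$. Pass to a connected finite \'etale cover of $Z^\circ$ on which the algebraic monodromy group $H'$ of $V'$ is connected. A piece of $L$ lifts to a Zariski dense subset of the cover, and we keep the same notation. The group $H'$ is either the image of $H$, or the product of that image with the scalars. So Theorem \ref{thm-as} applies to $V'$.

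Move $z_0$ along $L$ so that $v':=s(z_0)\ne0$. This vector is a multiple of $v^{\otimes m}$, so $H'[v']\cong H[v]$. A maximal torus of $H$ acts on $v'$ by a non-trivial character. Hence
$$
\dim H'v'=\dim H[v]+1.
$$
In the frame bundle $\mathcal P'$ of $V'$, consider the algebraic subset
$$
Q'=\{(z,e)\in\mathcal P'\mid e(v')=s(z)\}.
$$
By Lemma \ref{lem-parallel}, it contains the horizontal lift of a piece of $L$. Theorem \ref{thm-as} now gives
$$
\dim L+\dim H'\le\dim Q'\le\dim Z+\dim H'-\dim H[v]-1.
$$
This contradicts \eqref{eq-upper} and proves (2).

\noindent\textbf{Step 4. The monodromy is dense.}
Let $\Gamma\subseteq G$ be the monodromy group. The Lie algebra of its closure is normalised by $\Gamma$, which is Zariski dense in $H$. So it is an ideal. We obtain decompositions $G=G_1\times G_2$ and $D=D_1\times D_2$, where $G_1$ lies in the closure of $\Gamma$ and the image $\Gamma_2$ of $\Gamma$ in $G_2$ is discrete.

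Suppose that $G_2\ne1$. After a finite \'etale cover we may assume that $\Gamma_2$ is torsion-free. By (1), the period map $\Phi_2:Z^\circ\to\Gamma_2\backslash D_2$ is not constant. We recall Griffiths' argument \cite[Section 9]{Gri70} that it has a proper extension.

Let $Z^+$ be the complement in $Z$ of those boundary components whose local monodromy in $\Gamma_2$ is non-trivial. Since $D_2$ is bounded, $\Phi_2$ extends to $Z^+$. Now approach a removed component, with local monodromy $\gamma\ne1$. By the Schwarz lemma, the distance between a lift of $\Phi_2$ and its $\gamma$-translate tends to zero. So $\Phi_2$ leaves every compact set, and the extension to $Z^+$ is proper.

Its fibres are therefore compact analytic subsets of $Z$, hence algebraic. One of them contains $L$, which contradicts the density of $L$. This proves (3).
\end{proof}

\subsection{The decomposition}\label{subsec-decomposition}

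\begin{thm}\label{thm-decomposition}
Let $M$ be a divisor of Hodge type on a projective variety $T$. There are an alteration $\tau:T'\to T$, a contraction $g:T'\to W$, a nef and big $\Q$-divisor $N$ on $W$, and an automorphic divisor $S$ of some type $D$, such that
$$
\tau^*M\sim_\Q g^*N+S,\qquad\nu(M)=\dim W+\dim D.
$$
If $D$ is not a point, then assertions (1)--(3) of Theorem \ref{main-structure} hold on a very general fibre of $g$. Moreover, the following are equivalent: $D$ is a point; $M$ is abundant; $M$ is num-effective.
\end{thm}
\begin{proof}
By Lemma \ref{lem-reduced}, we may assume that $T$ is smooth and that $M=\lambda$ for a reduced datum $V$. By (H1) we are free to replace $T$ by higher birational models.

\noindent\textbf{Step 1. The fibration.}
The Zariski closures of the very general leaves of an algebraic foliation are the fibres of a rational map \cite{Bon06}. So we may assume that there is a contraction $g:T\to W$ such that the null leaf $L$ through a very general point is Zariski dense in the fibre $Z$ through that point.

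Over a dense open subset of $W$, the map $g|_{T^\circ}$ is a topological fibre bundle. Hence the monodromy group on $Z^\circ=Z\cap T^\circ$ is normal in that on $T^\circ$. The identity component $H_1$ of its Zariski closure is thus normal in $H$. As $H$ is adjoint, $H=H_1\times H_2$. The image of $\pi_1(Z^\circ)$ in $H_2$ is finite and is normalised by a Zariski dense subgroup. It is therefore central, hence trivial.

\noindent\textbf{Step 2. Splitting the line bundle.}
Write $V=V_1\otimes V_2$, where the local system $V_i$ is given by an irreducible representation of $H_i$. Every irreducible representation of $H$ occurs in a tensor construction on $V_0$ and its dual. By (H2), each $V_i$ therefore underlies a summand of the complexification of an integral variation with unipotent local monodromy.

The uniqueness in (H2) shows that $V=V_1\otimes V_2$ as variations, up to a shift. In particular, the smallest Hodge subbundles of $V_1$ and $V_2$ have rank one. So $V_1$ and $V_2$ are reduced data, and
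$$
\lambda=\lambda_1\otimes\lambda_2,\qquad \ker d\Phi=\ker d\Phi_1\cap\ker d\Phi_2.
$$

The variation $V_2$ is constant on $Z^\circ$. Hence $L$ is a leaf of the null foliation of $V_1|_{Z^\circ}$, which is a reduced datum with group $H_1$. If $H_1\ne1$, Proposition \ref{prop-dense} applies to it. The datum $V_1$ has the same group and the same period domain on $T$ as on $Z$. So $S:=\lambda_1$ is automorphic of some type $D$ of positive dimension, and assertions (1)--(3) hold on $Z$. If $H_1=1$, then $S=0$, the domain $D$ is a point, and $\dim L=\dim Z$.

In both cases $\dim Z-\dim L=\dim D$. By (H4),
$$
\nu(M)=\dim T-\dim L=\dim W+\dim D.
$$

\noindent\textbf{Step 3. The abundant part.}
The nef line bundle $\lambda_2$ is trivial on $Z$. By Lemma \ref{lem-descent} we may write $\lambda_2\sim_\Q g^*N$ with $N$ nef. By (H4) again,
$$
\nu(N)=\rank d\Phi_2\ge\rank d\Phi-\dim D=\dim W.
$$
So $N$ is big.

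It remains to prove the equivalences. If $D$ is a point, then $M\sim_\Q g^*N$ is abundant. A nef and abundant divisor is num-effective. If $M$ is num-effective, then so is $M|_Z\sim_\Q S|_Z$ for very general $Z$, and $D$ must be a point.
\end{proof}

\begin{rem}
Let $V$ be a reduced datum. The proof shows that $\lambda$ is abundant in each of the following situations.
\begin{enumerate}
\item The monodromy group of $V$ is discrete.
\item There is no simple factor of $G$ of non-compact Hermitian type for which the period map is generically submersive to the symmetric domain.
\item The leaves of the null foliation are algebraic.
\end{enumerate}
For a klt generic fibre with effective boundary, (3) is what Ambro's Torelli theorem \cite[Section 2]{Amb05} provides.
\end{rem}

\subsection{Log abundance and b-semi-ampleness}\label{subsec-abundance}

\begin{thm}\label{thm-log-abundance}
Let $f:(X,B)\to Y$ be an lc-trivial fibration with real coefficients over a complete variety. Let $Y'$ be a smooth projective model to which $\M$ descends. On every subvariety $T\subseteq Y'$, the divisor $M_{Y'}|_T$ is abundant if and only if it is num-effective.

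If $(X,B)$ is sub-lc and $\Supp B_{Y'}$ has simple normal crossings, then $\M$ is b-nef and log abundant if and only if $M_{Y'}$ is num-effective on $Y'$ and on every stratum of $B_{Y'}^{=1}$.
\end{thm}
\begin{proof}
Abundance implies num-effectivity, so we prove the converse. Use \eqref{eq-convex}, and choose a model over $Y'$ to which all the $\M_i$ descend. Choose an alteration $T'\to T$ that maps to this model. By Proposition \ref{prop-moduli-hodge}, the pull-backs $M_i$ of the $\M_i$ to $T'$ are of Hodge type. By assumption
$$
\sum\alpha_iM_i\equiv\sum\beta_jE_j
$$
for finitely many prime divisors $E_j$, possibly none, where all $\alpha_i$ and $\beta_j$ are positive.

This relation is a system of rational linear equations in $(\alpha,\beta)$. Hence $(\alpha,\beta)$ is a convex combination of rational solutions $(\alpha',\beta')$ with positive entries. Each divisor $\sum\alpha_i'M_i$ is num-effective, and it is of Hodge type by Lemma \ref{lem-hodge-type}. So it is nef and abundant by Theorem \ref{thm-decomposition}. The same then holds for $\sum\alpha_iM_i$, and therefore for $M_{Y'}|_T$.

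For the last assertion, the lc centres of the generalised sub-pair $(Y',B_{Y'}+M_{Y'})$ are the strata of $B_{Y'}^{=1}$. By definition, log abundance means abundance on $Y'$ and on each of these centres.
\end{proof}

We need two results from \cite{BFMT}. Let $\V$ be a polarisable integral variation with unipotent local monodromy on a log smooth projective pair.
\begin{enumerate}
\item[(B1)] The Griffiths bundle $\bigotimes_p\det F^p$ of the canonical extension is semi-ample \cite[Corollary 1.3]{BFMT}.
\item[(B2)] Suppose that the smallest Hodge subbundle $\lambda$ of $\V$ itself has rank one. If $\lambda$ is integrable and has torsion combinatorial monodromy, then it is semi-ample \cite[Theorem 1.6]{BFMT}.
\end{enumerate}
Torsion combinatorial monodromy is condition (2) of Theorem \ref{main-semi-ample} for $\lambda$. Integrability concerns the subvarieties $T$ on which $\lambda$ is not big. It asks that some rational piece of the limit variation on $T$ contains $\lambda$ and has a period map that is not generically finite.

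\begin{thm}\label{thm-semi-ample}
In Theorem \ref{thm-log-abundance}, suppose that $B$ is a $\Q$-divisor. Then $M_{Y'}$ is semi-ample if and only if it is num-effective on every subvariety and has torsion combinatorial monodromy.
\end{thm}
\begin{proof}
Both conditions are clearly necessary. They are preserved by alterations, so for the converse we may assume that $M_{Y'}=\lambda$ is as in Proposition \ref{prop-moduli-hodge}.

If $r\le2$, then $V=\V_\C$. If $r\ge3$, then $\V_\Q$ is a module over the CM field $K=\Q(\mu_r)$. Give $K$ the polarisable Hodge structure that has type $(1,-1)$ at $\chi$, type $(-1,1)$ at $\overline\chi$, and type $(0,0)$ at the other embeddings. Replace $\V_\Q$ by its tensor product with this structure over $K$. In both cases $\lambda$ is now the smallest Hodge subbundle of $\V$. By (B2), it remains to check integrability.

Let $T$ be a subvariety on which $\lambda$ is not big. Let $\mathbb U$ be the pure rational piece of the limit variation that carries $\lambda$, over a dense smooth open subset of $T$. By Theorem \ref{thm-log-abundance}, $\lambda|_T$ is abundant. So a birational model of $T$ has a contraction whose very general fibre $Z$ has positive dimension and satisfies $\lambda|_Z\equiv0$.

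By (H4), $\lambda$ is a flat subbundle on an open subset of $Z$. By (H2), its monodromy there is finite. Let $\mathbb U'\subseteq\mathbb U$ consist of the vectors with finite orbit under the monodromy group of $Z$. That group is normal in the monodromy group of $T$, so $\mathbb U'$ is a rational local subsystem. By the theorem of the fixed part \cite[Theorem 7.22]{Sch73}, it is a subvariation whose period map is constant on the fibres. It contains $\lambda$, as required.
\end{proof}

\subsection{The unconditional range}\label{subsec-range}
We begin with a family of curves. Let $C$ be a curve of genus two, and let $\eta$ be a line bundle on $C$ of exact order $n$. It defines an \'etale $\mu_n$-cover $\widetilde C\to C$. For $j\not\equiv0\pmod n$, the eigenspace $V_j\subseteq H^1(\widetilde C,\C)$ has dimension two. Its $(1,0)$-part is $H^0(C,K_C+j\eta)$, which is spanned by one form $\omega_j$.

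Choose a family of such covers over a smooth threefold $Y^\circ$ that is \'etale over the moduli stack of curves of genus two. After a finite cover, we may assume that $V_1$ is a Hodge datum on a smooth compactification $Y$. Let $\lambda_{(n)}$ be its Hodge line bundle.

\begin{lem}\label{lem-genus-two}
If $n\notin\{1,2,3,4,6\}$, then $\lambda_{(n)}$ has numerical dimension one and is not num-effective.
\end{lem}
\begin{proof}
By Serre duality, the differential of the period map of $V_j$ is the functional on $H^1(C,T_C)$ given by
$$
q_j=\omega_j\omega_{-j}\in H^0(C,2K_C).
$$
Since $q_1\ne0$, the numerical dimension is one.

Suppose that $\lambda_{(n)}$ is num-effective. By Theorem \ref{thm-decomposition} it is abundant. So it is numerically trivial on the general fibre $Z$ of a map from a birational model of $Y$ to a curve. On $Z$, the rank two local system $V_1$ then has an invariant line. By (H2) its monodromy is finite.

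The assumption on $n$ gives a unit $j\not\equiv\pm1$ modulo $n$. The local system $V_j$ is a Galois conjugate of $V_1$. So it also has finite monodromy on $Z$, and its period map is constant there. Thus $q_1$ and $q_j$ have the same kernel, and they are proportional for general $(C,\eta)$.

Let $\iota$ be the hyperelliptic involution, and write $\ddiv\omega_1=x+y$. Then $\eta\sim x+y-K_C$ and $\ddiv\omega_{-1}=\iota x+\iota y$. Hence
$$
\ddiv\omega_j\le x+y+\iota x+\iota y.
$$
The divisors $x+y$, $\iota x+\iota y$, $x+\iota x$ and $y+\iota y$ would give $j\equiv1,-1,0,0$ respectively. After exchanging $x$ and $y$ if necessary, we therefore have $\ddiv\omega_j=x+\iota y$. It follows that
$$
(1+j)\eta\sim x-\iota x.
$$
So $x\ne\iota x$, and there is a function $u$ on $C$ with $\ddiv u=n(x-\iota x)$.

Scale $u$ so that $u\circ\iota=1/u$. By the Riemann--Hurwitz formula, $u$ has at most four branch values other than $0$ and $\infty$. Their set is invariant under $t\mapsto1/t$, so it depends on at most two parameters. There are only finitely many covers of degree $n$ with given branch values. Hence $C$ lies in a family of dimension at most two, although it is general in a three-dimensional moduli space. This is a contradiction.
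\end{proof}

\begin{thm}\label{thm-range}
Fix $0\le c\le d$ and $r\ge1$. Suppose that $c=0$, or $c=1$ and $r\in\{1,2,3,4,6\}$, or $c=2$ and $r\le2$. Then every lc-trivial fibration with rational coefficients over a complete variety with invariants $(d,c,r)$ has b-semi-ample moduli b-divisor.

Otherwise there is such a fibration, from a sub-lc pair onto a smooth projective threefold $Y$ to which $\M$ descends, for which $M_Y$ is not num-effective.
\end{thm}
\begin{proof}
\noindent\textbf{Step 1. The positive cases.}
Take $V\subseteq\V_\C$ as in Proposition \ref{prop-moduli-hodge}. By (H2), the determinants of $V$ and $\V$ are torsion. If $c=0$, then $\lambda=V$ is torsion.

In the other cases we show that the Griffiths bundle of $\V$ is a positive power of $\lambda$, up to torsion. The assertion then follows from (B1).
\begin{itemize}
\item Let $c=1$ and $r\le2$. Then $V=\V_\C$ and $F^1=\lambda$.
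\item Let $c=1$ and $r\in\{3,4,6\}$. Then $\V_\C=V\oplus\overline V$. The polarisation identifies $F^1\overline V$ with the dual of $V/\lambda$. So $\det F^1=\lambda^2\otimes(\det V)^{-1}$.
\item Let $c=2$ and $r\le2$. Then $V=\V_\C$, $F^2=\lambda$ and $F^1=\lambda^\perp$. So $\det F^1=\lambda\otimes\det V$.
\end{itemize}

\noindent\textbf{Step 2. The fibres in the remaining cases.}
Choose $n$ and $e$ from the following table.
$$
\begin{array}{c|c|c|c}
r&c&n&e\\ \hline
\notin\{1,2,3,4,6\}&\ge1&r&1\\
3,\ 6&\ge2&12&4\\
4&\ge2&12&3\\
1,\ 2&\ge3&12&12
\end{array}
$$
In every row, $n$ divides $\operatorname{lcm}(r,e)$ and $r$ divides $n$. Put
$$
\Gamma=\{(a,b)\in\mu_n\times\mu_e\mid(ab)^r=1\}.
$$
Then $\Gamma$ surjects onto $\mu_n$, and its character $(a,b)\mapsto ab$ has order $r$.

Fix a product $E$ of $c-1$ elliptic curves with an action of $\mu_e$ that multiplies the volume form $\omega_E$ by the standard character. For $e=3$ or $4$ this takes one curve with an automorphism of order $e$, and for $e=12$ it takes one of each. Let
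$$
F_0=\widetilde C\times E\times(\PP^1)^{d-c},\qquad
\omega=\omega_1\wedge\omega_E\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{d-c}}{t_{d-c}}.
$$
The group $\Gamma$ acts on the first two factors, and it multiplies $\omega$ by $ab$. So $\omega^r$ descends to $F=F_0/\Gamma$. Set $B_F=-\frac1r\ddiv(\omega^r)$ on $F$.

The finite map $(F_0,-\ddiv\omega)\to(F,B_F)$ is crepant. Hence $(F,B_F)$ is sub-lc of coregularity $c$. An $r'$-canonical form on $F$ with divisor $-r'B_F$ pulls back to a constant multiple of $\omega^{r'}$. That form must be $\Gamma$-invariant, so $r$ divides $r'$. Thus the index is $r$.

As in \eqref{eq-rank}, the sections of $\lceil\mathbf A^*(F,B_F)\rceil$ correspond to certain top forms on $F_0$. These are the forms that have at most simple poles along the polar divisor of $\omega$, and on which $\Gamma$ acts by $ab$. Each is obtained from $\omega$ by replacing $\omega_1$ with a holomorphic form on $\widetilde C$. Since $\Gamma$ surjects onto $\mu_n$, that form lies in $V_1$, so it is a multiple of $\omega_1$. The rank condition therefore holds.

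\noindent\textbf{Step 3. The fibration.}
Let $(C,\eta)$ vary over $Y^\circ$, and compactify the resulting family of varieties $F$ to a contraction $f:X\to Y$. Extend $\omega^r$ to a rational $r$-canonical form on $X$, using a rational top form on $Y$. Let $-rB$ be its divisor.

By Step 2, $f:(X,B)\to Y$ is lc-trivial with invariants $(d,c,r)$. Its Hodge line bundle is spanned by $\omega$, and only the factor $\omega_1$ varies. So $\M$ is represented by $\lambda_{(n)}$, which is not num-effective by Lemma \ref{lem-genus-two}.

Finally, replace $B$ by $B-f^*B_Y$. This does not change $\M$, and it makes the discriminant zero on the smooth model $Y$. Then $(X,B)$ is sub-lc by inversion of adjunction \cite[Theorem 3.1]{Amb04}.
\end{proof}

\begin{exa}\label{exa-big}
We construct a moduli b-divisor that is b-nef and big but not log abundant. Take a fibration over $Y$ from Step 3, with moduli divisor $M$. Let $A$ be very ample on $Y$, and let $\pi:Y_1\to Y$ be the $\PP^1$-bundle defined by $\OO_Y\oplus A$. It carries a free and big divisor $\Lambda$ that is trivial on the negative section $T\cong Y$.

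Fix $m>\dim Y_1$, and choose a general divisor $\Delta\in|\Lambda\boxtimes\OO(2m)|$ on $Y_1\times\PP^1$. Binary forms of degree $2m$ with a root of multiplicity greater than $m$ have codimension $m$. So every fibre of $(Y_1\times\PP^1,\frac1m\Delta)\to Y_1$ is lc. The discriminant is therefore zero, and the moduli b-divisor is represented by $\frac1m\Lambda$.

Take the fibre product of this fibration with the pull-back of the first one. By the K\"unneth formula it defines an lc-trivial fibration over $Y_1$, with moduli divisor
$$
\pi^*M+\tfrac1m\Lambda.
$$
This divisor is nef and big. Add a pull-back from $Y_1$ to the boundary so that the discriminant becomes $T$. Then the total space is sub-lc, and $T$ is an lc centre of the induced generalised pair. The restriction of the moduli divisor to $T$ is $M$, which is not abundant.
\end{exa}

\appendix

\section{The Ax--Schanuel inequality}\label{app}
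Let $U$ be a local system on a smooth variety $Z$. Suppose that its monodromy group is Zariski dense in a connected reductive group $H\subseteq\GL(U_0)$. Give the flat bundle $U\otimes\OO_Z$ its algebraic structure with regular singularities \cite{Del70}. For the bundles in Section \ref{sec3}, this is the structure given by the canonical extension.

The \emph{frame bundle} $\mathcal P\to Z$ consists of the isomorphisms $U_0\to U_z$ obtained from an element of $H$ followed by parallel transport. It is an algebraic principal $H$-bundle with an algebraic flat connection. Indeed, $H$ is the stabiliser of finitely many tensors, and flat tensors are algebraic.

The next statement is a special case of the main theorem of \cite{BCFN}. We include a proof, which follows their method.

\begin{thm}\label{thm-as}
Suppose that the centre of $H$ has dimension at most one. Let $L\subseteq\mathcal P$ be a connected locally closed complex submanifold that is horizontal and has Zariski dense image in $Z$. Then its Zariski closure $Q$ satisfies
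$$
\dim Q\ge\dim L+\dim H.
$$
\end{thm}
\begin{proof}
Let $\Omega$ be the connection form, an algebraic one-form on $\mathcal P$ with values in $\h$. A flat local trivialisation gives a holomorphic map $\delta$ from $\mathcal P$ to $H$, defined locally over $Z$. It satisfies $\Omega=\delta^{-1}d\delta$, and it is locally constant on $L$.

The variety $Q$ is irreducible. Let $Q^\circ$ be a dense smooth open subset on which $\Omega|_Q$ has constant rank. For $q\in Q^\circ$ put
$$
\mathfrak e_q=\Omega(T_qQ)\subseteq\h.
$$
Locally $\delta$ maps $Q^\circ$ submersively onto a submanifold of $H$, and $\mathfrak e_q$ is the left translate of its tangent space at $\delta(q)$. So $\mathfrak e_q$ is locally constant along the fibres of $\delta$, and in particular on an open piece of $L$. This piece is Zariski dense in $Q$, and the map $q\mapsto\mathfrak e_q$ is algebraic. Hence $\mathfrak e_q=\mathfrak e$ does not depend on $q$.

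The Maurer--Cartan equation shows that $\mathfrak e$ is a Lie subalgebra. Let $E\subseteq H$ be the corresponding connected Lie subgroup. The map $\delta$ sends the universal cover of $Q^\circ$ into one coset $h_0E$. So the monodromy of $\pi_1(Q^\circ)$ lies in $h_0Eh_0^{-1}$.

Since $Q^\circ\to Z$ is dominant, the image of $\pi_1(Q^\circ)$ has finite index in $\pi_1(Z)$. Thus $E$ is Zariski dense in $H$, and $\mathfrak e$ is an ideal of $\h$. An ideal of $\h$ is a sum of simple factors and a subspace of the centre. As the centre has dimension at most one, $E$ is an algebraic subgroup. Hence $E=H$.

So $\delta$ has rank $\dim H$ on $Q^\circ$. Its fibres have dimension $\dim Q-\dim H$, and one of them contains an open piece of $L$.
\end{proof}

\end{document}
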